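\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title{\bf Double Veronese cones and a sextic Fano threefold with a decomposition of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that there is a smooth intersection of a quadric and a cubic in $\PP^5$ with an integral
Chow decomposition of the diagonal, namely the one on which the symmetric group $S_7$ acts by permutations.
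We prove the same for an explicit smooth del Pezzo threefold of degree 1. From this we obtain a pencil of
del Pezzo threefolds of degree 1 in which the members with such a decomposition are dense.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$ and $x$ a point of $X$. A {\it decomposition
of the diagonal} of $X$ is an equality
$$
\Delta_X = X \times x + Z
$$
in the integral Chow group $\CH_n(X \times X)$, with a cycle $Z$ supported on $D \times X$ for some divisor $D$.
It exists if and only if $X$ is {\it universally $\CH_0$-trivial}, i.e.\ the degree map $\CH_0(X_F) \ra \ZZ$ is
bijective for every field $F \supset \CC$ (see \cite{ACP}). Stably rational varieties have this property.

By the specialization method of Voisin \cite{V1} and Colliot-Th\'el\`ene and Pirutka \cite{CP}, Hassett and
Tschinkel \cite{HT} showed that a very general non-rational Fano threefold has no decomposition of the diagonal,
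provided it is not birational to a cubic. The very general cubic threefold was settled in \cite{EGS}. These results
leave open whether the obstruction is present for {\it every} smooth member of a given family. For cubic threefolds
it is not, by Voisin \cite{V2} and Colliot-Th\'el\`ene \cite{CT}, and Tschinkel and Zhang \cite{TZ} have announced
examples which are even stably rational. In this paper we answer the question for two further families, in which we
know of no earlier example.\\

The first one consists of the {\it sextic Fano threefolds}, the smooth intersections of a quadric and a cubic in
$\PP^5$. They have Picard number 1 and index 1. We show (Theorem \ref{teo3.4}) that the threefold
\begin{equation} \label{eq1}
\sum_{i=1}^7 x_i = \sum_{i=1}^7 x_i^2 = \sum_{i=1}^7 x_i^3 = 0
\end{equation}
in $\PP^6$ has a decomposition of the diagonal. Beauville \cite{Be} proved that it is not rational.

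The second one consists of the del Pezzo threefolds of degree 1 or {\it double Veronese cones}, the smooth
hypersurfaces of degree 6 in $\PP(1,1,1,2,3)$. By a theorem of Grinenko \cite{G} they are not birational to conic
bundles, hence neither to $\PP^3$ nor to a cubic. We show (Theorem \ref{teo5.4}) that
\begin{equation} \label{eq2}
w^2 = u^3 + z^6 + xy(x^4-y^4)
\end{equation}
has a decomposition of the diagonal. Moreover (Theorem \ref{teo6.4}) this is true of
\begin{equation} \label{eq3}
w^2 = u^3 + z^6 + x^6 + \lambda x^3y^3 + y^6
\end{equation}
for a set of parameters $\lambda$ which is dense in $\CC$ in the Euclidean topology. So in both families universal
$\CH_0$-triviality is not invariant under smooth deformation. We do not know whether our examples are stably
rational.\\

For cubic threefolds Voisin reduces the question to one about the intermediate Jacobian, by proving that a
decomposition in cohomology lifts to the Chow group. Ottem \cite{O} has shown that this fails for other rationally
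connected threefolds. We therefore work with zero-cycles throughout. If a finite group $H$ acts on $X$ with rational
quotient, the sum of the elements of $H$ kills all zero-cycles of degree 0. Relations of this kind were used by
Inose and Mizukami \cite{IM} and by Barlow \cite{Ba} to prove Bloch's conjecture for surfaces with many
automorphisms. Here denominators matter, and as in \cite{CT} we combine relations with coprime denominators.
The main point is that an involution with universally $\CH_0$-trivial quotient acts by $-1$, so that a product of two
of them acts trivially. It then suffices to find among these products, for each prime $p$, a group of order prime to
$p$ whose quotient has no $p$-torsion in its zero-cycles.\\

{\it Notation}: Varieties are irreducible and defined over $\CC$, and $F$ always denotes a field containing $\CC$.
Groups act faithfully. We need quotients only up to birational equivalence, so $X/H$ stands for any variety with
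function field $\CC(X)^H$. The coordinates $x,y,z,u,w$ of $\PP(1,1,1,2,3)$ have the weights $1,1,1,2,3$.
The localization of $\ZZ$ at a prime $p$ is written $\ZZ_{(p)}$, and $\omega$ is a primitive cube root of unity.

\section{Zero-cycles and finite quotients}

Let $X$ be a variety and $\tilde X$ a smooth projective model of it. For a prime $p$ we put
$$
A_p(X,F) = \ker \big( \deg: \CH_0(\tilde X_F) \ra \ZZ \big) \otimes \ZZ_{(p)}.
$$
This group does not depend on the model (see \cite[Example 16.1.11]{F}), and birational automorphisms of $X$ act on
it. We call $X$ {\it $p$-trivial} if $A_p(X,F) = 0$ for all $F$. Rational varieties are $p$-trivial, and a smooth
projective variety has a decomposition of the diagonal if and only if it is $p$-trivial for all $p$. We shall use
without further mention that every class in $\CH_0(\tilde X_F)$ is represented by a cycle supported in a given dense
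open set.

\begin{lem} \label{lem2.1}
{\em (a)} Let $\pi: X \dashrightarrow Y$ be dominant and generically finite of degree prime to $p$. If $X$ is
$p$-trivial, so is $Y$.\\
{\em (b)} Let a finite group $H$ act on $X$. If $X/H$ is $p$-trivial, then $N_H = \sum_{h \in H} h$ kills $A_p(X,F)$.
\end{lem}

\begin{proof}
Let $\pi: X \dashrightarrow Y$ be any dominant generically finite map. Choose dense open sets $U \subset \tilde X$ and
$V \subset \tilde Y$ such that $\pi: U \ra V$ is finite and \'etale. Its graph is closed both in $U \times \tilde Y$
and in $\tilde X \times V$. Hence the closure of the graph defines homomorphisms $\pi_*$ and $\pi^*$ between
$A_p(X,F)$ and $A_p(Y,F)$, which are the push-forward and the flat pull-back on cycles supported in $U_F$ and $V_F$.
In particular $\pi_* \pi^* = \deg \pi$, which gives (a). For $Y = X/H$ we have $\pi^*\pi_* = N_H$, which gives (b).
\end{proof}

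Call an involution $r$ of $X$ a {\it $p$-involution} if $X/\langle r \rangle$ is $p$-trivial.

\begin{prop} \label{prop2.2}
Let $H$ be a finite group of automorphisms of $X$ of order prime to $p$, generated by elements each of which is a
product of an even number of $p$-involutions. If $X/H$ is $p$-trivial, so is $X$.
\end{prop}

\begin{proof}
By Lemma \ref{lem2.1} (b) a $p$-involution acts on $A_p(X,F)$ by $-1$. So $H$ acts trivially and $N_H$ is
multiplication by $|H|$. This map is bijective, and by the same lemma it is zero.
\end{proof}

\begin{lem} \label{lem2.3}
Let $G = (\ZZ/3)^3$ act on $X$. If $X/H$ is rational for every subgroup $H$ of index 3, then $X$ is $p$-trivial for
all $p \neq 3$.
\end{lem}

\begin{proof}
There are 13 such subgroups, and an element different from the identity lies in 4 of them. Hence
$\sum_H N_H = 9 + 4N_G$ in $\ZZ[G]$. Since $N_G$ is a multiple of each $N_H$, Lemma \ref{lem2.1} (b) shows that 9
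kills $A_p(X,F)$.
\end{proof}

The quotients which occur below will mostly be recognized by means of the next lemma.

\begin{lem} \label{lem2.4}
Let $X$ be a threefold with $\CC(X) = \CC(s_1,s_2,v,w)$ and
$$
w^2 = c_2v^2 + c_1v + c_0, \qquad c_i \in \CC(s_1,s_2).
$$
{\em (a)} If $c_2 \in \CC^*$, then $X$ is rational.\\
{\em (b)} If $c_1^2 \neq 4c_0c_2$, then $X$ is $p$-trivial for all odd $p$.
\end{lem}

Observe that $s_1,s_2,v$ are automatically algebraically independent.

\begin{proof}
(a): The two elements $w \pm \sqrt{c_2}\,(v + c_1/2c_2)$ generate $\CC(X)$ over $\CC(s_1,s_2)$ and their product lies
in $\CC(s_1,s_2)$. So one of them suffices, and $\CC(X)$ is generated by three elements.

(b): Over a dense open set $B$ of the $(s_1,s_2)$-plane the conics $w^2 = c_2v^2 + c_1vv_0 + c_0v_0^2$ form a smooth
proper family $\pi: U \ra B$, and $D = \{w=0\}$ is \'etale of degree 2 over $B$. Choose $\tilde X \supset U$.
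Let $P$ be a closed point of $U_F$ with image $b \in B_F$. A zero-cycle of degree 0 on a smooth conic is rationally
equivalent to zero, so $2P = [F(P):F(b)]\, D_b$ in $\CH_0(\tilde X_F)$. Thus $2\xi = \bar D_*(\pi_*\xi)$ for every
zero-cycle $\xi$ on $U_F$, where $\bar D$ is the closure of $D$ in $\PP^2 \times \tilde X$. If $\deg \xi = 0$, then
$\pi_*\xi = 0$ in $\CH_0(\PP^2_F)$ and therefore $2 \xi = 0$.
\end{proof}

\section{The symmetric sextic Fano threefold}

In this section $X$ is the variety (\ref{eq1}), with its action of $S_7$. It is smooth. In fact, by the Jacobi
criterion the coordinates of a singular point would take at most two values, say $a$ with multiplicity $k$ and $b$ with
multiplicity $7-k$, and $ka + (7-k)b = ka^2 + (7-k)b^2 = 0$ forces all coordinates to vanish.

We start with the quotient by a transposition. Write $p_k = x_1^k + \cdots + x_5^k$. The first two equations
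(\ref{eq1}) say that $x_6$ and $x_7$ are the roots of $T^2 + p_1T + \frac{1}{2}(p_1^2+p_2)$, and the third one then
becomes
$$
\Phi := p_1^3 + 3p_1p_2 + 2p_3 = 0.
$$
Hence $X/\langle (67) \rangle$ is the hypersurface $Y \subset \PP^4$ defined by $\Phi$. The form $\Phi$ is 6 times the
sum of all cubic monomials. It is not a cube and its zero set is irreducible, so it is an irreducible polynomial.

\begin{lem} \label{lem3.1}
The cubic $Y$ is $p$-trivial for all $p$.
\end{lem}

\begin{proof}
We use the action of $S_5$. In the coordinates $x_1$, $e = x_4+x_5$, $d = x_4-x_5$, $e' = x_2+x_3$, $d' = x_2-x_3$ we
have
$$
\Phi = \tfrac{3}{2}(p_1+e)\,d^2 + \tfrac{3}{2}(p_1+e')\,d'^2 + C(x_1,e,e')
$$
with $p_1 = x_1+e+e'$ and a non-zero cubic form $C$. Put $x_1=1$. The field of invariants of $(45)$ is generated by
$e,e',d',d^2$, and that of $(23)(45)$ by $e,e',d'/d,d^2$. In either case the equation $\Phi = 0$ expresses $d^2$ in
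terms of the other three generators. So both quotients are rational. In particular all transpositions are
$p$-involutions of $Y$, and Proposition \ref{prop2.2} with $H = \langle (23)(45) \rangle$ proves the lemma for
$p \neq 2$.

For $p=2$ we take for $H$ the group generated by $(12345)$, and have to show that $Y/H$ is rational. Let $\zeta$ be a
primitive fifth root of unity and write
$$
x_i = \sum_{j=-1}^{3} \zeta^{ij}y_j.
$$
A generator of $H$ multiplies $y_j$ by $\zeta^j$. If $y_ay_by_c$ is invariant, then $a+b+c$ is a multiple of 5 between
$-3$ and 9, hence equal to 0 or 5. Accordingly $\Phi = \Phi_0 + \Phi_5$. Here $\Phi_0$ contains $y_0^3$ and $\Phi_5$
contains $y_1y_2^2$, so that $\Phi_5$ does not vanish on $Y$. Put $y_0=1$, $s = y_1$ and $z_j = y_j/s^j$. Then
$\CC(Y)^H = \CC(z_{-1},z_2,z_3,s^5)$ and the equation of $Y$ reads
$$
\Phi_0(z) + s^5\,\Phi_5(z) = 0.
$$
It follows that $\CC(Y)^H = \CC(z_{-1},z_2,z_3)$.
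\end{proof}

The same device works for $X$ itself.

\begin{lem} \label{lem3.2}
The quotient of $X$ by the group $H$ generated by $(1234567)$ is rational.
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive seventh root of unity. On the hyperplane $\sum x_i = 0$ write
$x_i = \sum_{j=1}^6 \zeta^{ij}y_j$. A generator of $H$ multiplies $y_j$ by $\zeta^j$, and
$$
\sum x_i^2 = 14\,(y_1y_6 + y_2y_5 + y_3y_4), \qquad \sum x_i^3 = C_7 + C_{14},
$$
where $C_k$ is a combination of the monomials $y_ay_by_c$ with $a+b+c = k$. The form $C_7$ contains $y_1y_2y_4$ and
$C_{14}$ contains $y_3y_5y_6$. Since there is no invariant linear form, the only invariant cubics in the ideal of the
complete intersection $X$ are the multiples of $C_7+C_{14}$. Hence $C_{14}$ does not vanish on $X$.

Put $y_1 = 1$, $s = y_2$ and $z_j = y_j/s^{j-1}$. Then $\CC(X)^H = \CC(z_3,z_4,z_5,z_6,s^7)$, and the equations of $X$
become
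$$
z_6 + z_5 + z_3z_4 = 0, \qquad C_7(z) + s^7\,C_{14}(z) = 0.
$$
So $\CC(X)^H = \CC(z_3,z_4,z_5)$.
\end{proof}

The prime 7 is covered by an argument of Roitman (see \cite{R} and \cite{CL}), which we recall in the case at hand.

\begin{lem} \label{lem3.3}
The threefold $X$ is $p$-trivial for all $p \geq 5$.
\end{lem}

\begin{proof}
Let $Q \subset \PP^5$ be the smooth quadric containing $X$ and $i: X \ra Q$ the inclusion. All lines of $Q_F$ have the
same class in $\CH_1(Q_F) = \ZZ$. Denote its image under $i^*$ by $\gamma \in \CH_0(X_F)$.

Let $P \in X(F)$. The lines through $P$ are parametrized by $\PP^4_F$. Those which lie in $Q$ and on which the cubic
form vanishes to order at least 3 at $P$ are defined by four forms of degrees $1,2,1,2$. Their common zero set supports
a zero-cycle of degree 4, so it has a closed point whose residue field $F'$ is of degree prime to $p$ over $F$. For
the corresponding line $\ell$ we have $i^*[\ell] = 3P$. This is clear if $\ell \not\subset X_{F'}$, and otherwise it
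follows from $i^*[\ell] = c_1(\cO(3)) \cap [\ell]$. Pushing forward from $F'$ to $F$ we get $3P = \gamma$ in
$\CH_0(X_F) \otimes \ZZ_{(p)}$.

For an arbitrary closed point $P$ of $X_F$ we apply this over $F(P)$ and obtain $3P = (\deg P)\,\gamma$. Hence 3 kills
$A_p(X,F)$.
\end{proof}

Putting the three lemmas together we arrive at

\begin{teo} \label{teo3.4}
The smooth intersection of a quadric and a cubic defined by (\ref{eq1}) has a decomposition of the diagonal.
\end{teo}

\begin{proof}
By Lemma \ref{lem3.1} the transpositions are $p$-involutions of $X$ for all $p$. A 7-cycle is a product of six of them.
So Lemma \ref{lem3.2} and Proposition \ref{prop2.2} show that $X$ is $p$-trivial for $p \neq 7$. For $p=7$ use Lemma
\ref{lem3.3}.
\end{proof}

\section{Double Veronese cones with an action of $(\ZZ/3)^3$}

The threefold (\ref{eq2}) belongs to two families. The members of the first one are $p$-trivial for $p \neq 3$, those
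of the second one for $p \neq 2$. In this section we deal with the first family.

\begin{prop} \label{prop4.1}
Let $q(m_1,m_2,m_3)$ be a quadratic form in which the coefficients of $m_1^2$, $m_2^2$ and $m_3^2$ are non-zero. Then
the hypersurface
$$
V: \quad w^2 = u^3 + q(x^3,y^3,z^3)
$$
in $\PP(1,1,1,2,3)$ is $p$-trivial for all $p \neq 3$.
\end{prop}

\begin{proof}
Multiplying $x,y,z,u$ by cube roots of unity gives a group $G \simeq (\ZZ/3)^3$ of automorphisms of $V$. With
$m_1 = x^3$, $m_2 = y^3$, $m_3 = z^3$ its field of invariants is $K = \CC(w/m_3,\,m_1/m_3,\,m_2/m_3)$. The field of
invariants of a subgroup of index 3 is $K(T)$ with a Laurent monomial
$$
T = u^a x^{b_1}y^{b_2}z^{b_3}, \qquad 2a + b_1+b_2+b_3 = 0.
$$
By Lemma \ref{lem2.3} it is enough to show that every such field is rational. We may replace $T$ by $T^{-1}$ and
multiply it by the cube of a Laurent monomial of degree 0. So we can assume $a \in \{0,1\}$.

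If $a=0$, then $K(T)$ is generated by $w/m_3$ and a free abelian group of rank 2 of Laurent monomials in $x,y,z$. Hence
it is rational.

If $a=1$, then $b_1+b_2+b_3 = -2$, so the $b_j$ are not all congruent to 1 modulo 3. After permuting $x,y,z$ and
changing $T$ by a cube we have $b_1 \in \{0,-1\}$. Put $z=1$. Then $K(T) = \CC(T,m_2,m_1,w)$ and
$$
w^2 = q(m_1,m_2,1) + T^3 m_2^{-b_2} m_1^{-b_1}.
$$
The right hand side is a quadratic polynomial in $m_1$ over $\CC(T,m_2)$ with leading coefficient in $\CC^*$. So $K(T)$
is rational by Lemma \ref{lem2.4} (a).
\end{proof}

\section{Double Veronese cones with octahedral symmetry}

Let $f = xy(x^4-y^4)$ be the binary sextic whose zeros $0,\infty,\pm 1, \pm i$ are the vertices of a regular
octahedron. For $a,b \in \CC$ consider the hypersurface
$$
V(a,b): \quad w^2 = u\,(u^2 + auz^2 + bz^4) + f(x,y)
$$
in $\PP(1,1,1,2,3)$. Every linear substitution of $x,y$ which preserves $f$ acts on it. By a {\it reflection} we mean a
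substitution with eigenvalues $1$ and $-1$.

\begin{lem} \label{lem5.1}
A reflection $r$ preserving $f$ is a $p$-involution of $V(a,b)$ for all odd $p$.
\end{lem}

\begin{proof}
Change the coordinates $x,y$ so that $r(x,y) = (-x,y)$. Then $f$ is a cubic form in $x^2$ and $y^2$. It contains $x^6$,
because $f$ has no multiple factor. After rescaling $x$ we have
$$
f = -x^6 + f_2x^4y^2 + f_1x^2y^4 + f_0y^6, \qquad f_i \in \CC.
$$
Put $y=1$, $v = x^2$ and $e = u-v$. The field of invariants of $r$ is $\CC(z,e,v,w)$. The terms in $v^3$ cancel and we
are left with
$$
w^2 = (3e + az^2 + f_2)\,v^2 + (3e^2 + 2aez^2 + bz^4 + f_1)\,v + (e^3 + ae^2z^2 + bez^4 + f_0).
$$
In the discriminant of the right hand side $e^4$ has the coefficient $-3$. So Lemma \ref{lem2.4} (b) applies.
\end{proof}

The form $f = xy(x^2-y^2)(x^2+y^2)$ is preserved by the reflections
$$
r_0(x,y) = \tfrac{1}{\sqrt 2}\,(x+y,\,x-y) \quad \mbox{and} \quad
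r_\varepsilon(x,y) = (\varepsilon y,\, \varepsilon^{-1}x) \quad \mbox{with} \quad \varepsilon^4 = -1.
$$
The products
$$
g = r_{i\varepsilon}\,r_\varepsilon = \begin{pmatrix} i&0\\0&-i \end{pmatrix} \quad \mbox{and} \quad
r_0\,g\,r_0 = \begin{pmatrix} 0&i\\i&0 \end{pmatrix}
$$
generate a quaternion group $H$ of order 8.

\begin{lem} \label{lem5.2}
The quotient $V(a,b)/H$ is $p$-trivial for all odd $p$.
\end{lem}

\begin{proof}
Let $\beta = x^2-y^2$ and $\gamma = 2xy$. The polynomials $\beta^2, \gamma^2$ and $f$ are invariant under $H$ and
satisfy
$$
4f^2 = \beta^2\gamma^2(\beta^2+\gamma^2).
$$
Since $\beta \pm i\gamma = (x \pm iy)^2$, the field $\CC(x,y)$ has degree 16 over $\CC(\beta^2,\gamma^2)$, and the
relation shows that $f$ does not lie in this subfield. Hence $\CC(x,y)^H = \CC(\beta^2,\gamma^2,f)$. Put $z=1$. On
$V(a,b)$ we have $f = w^2 - u(u^2+au+b)$, so the function field of the quotient is $\CC(u,w,\beta^2,\gamma^2)$.

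Let $L$ be obtained from this field by adjoining a square root $h$ of $f$. By Lemma \ref{lem2.1} (a) it suffices to
show that a model of $L$ is $p$-trivial. Choose $\rho \in \CC$ with $4\rho^3 = 1$ and put $m = \rho\beta^2/h$ and
$n = \rho\gamma^2/h$. Then
$$
h = mn(m+n) \quad \mbox{and} \quad (w-h)(w+h) = u\,(u^2+au+b).
$$
With $\kappa = (w-h)/u$ we get $L = \CC(\kappa,n,m,u)$ and $u^2 + (a-\kappa^2)u + b = 2\kappa h$, that is
$$
\Big(u + \frac{a-\kappa^2}{2}\Big)^2 = 2\kappa n\, m^2 + 2\kappa n^2\, m + \frac{(a-\kappa^2)^2}{4} - b.
$$
The discriminant of the right hand side with respect to $m$ contains the term $4\kappa^2n^4$. So Lemma \ref{lem2.4} (b)
applies again.
\end{proof}

By Proposition \ref{prop2.2} the last two lemmas give

\begin{cor} \label{cor5.3}
For all $a,b \in \CC$ the variety $V(a,b)$ is $p$-trivial for all odd $p$.
\end{cor}

\begin{teo} \label{teo5.4}
The smooth double Veronese cone $w^2 = u^3 + z^6 + xy(x^4-y^4)$ has a decomposition of the diagonal.
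\end{teo}

\begin{proof}
The hypersurface is smooth, since $f$ has no multiple factor and the two singular points of $\PP(1,1,1,2,3)$ do not lie
on it. The substitution $u \mapsto u - z^2$ turns it into $V(-3,3)$. By Corollary \ref{cor5.3} it is $p$-trivial for
all odd $p$.

A rotation of order 3 of the octahedron permutes the vertices in two orbits of length 3. In coordinates in which it is
given by $(x:y) \mapsto (\omega x:y)$, the form $f$ is therefore a multiple of $(x^3 - \alpha y^3)(x^3 - \alpha' y^3)$
with $\alpha \alpha' \neq 0$. Rescaling $x$ and $y$ we get
\begin{equation} \label{eq4}
f = x^6 + \lambda_0 x^3y^3 + y^6
\end{equation}
for some $\lambda_0 \neq \pm 2$. So Proposition \ref{prop4.1} gives $2$-triviality.
\end{proof}

\begin{rem}
{\em The smooth sextic double solid $w^2 = f(x,y) + f(x',y')$ is $p$-trivial for all odd $p$ as well. Indeed, its
quotient by a reflection preserving one of the two summands is isomorphic to some $V(a,b)$. Since
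$r_\varepsilon r_{-\varepsilon} = -1$, the involution $w \mapsto -w$ is a product of four such reflections, and its
quotient is $\PP^3$. Now apply Proposition \ref{prop2.2}. We have not been able to decide whether this threefold is
2-trivial.}
\end{rem}

\section{A pencil of double Veronese cones}

For $\lambda \in \Lambda = \CC \setminus \{\pm 2\}$ let $V_\lambda$ be the smooth double Veronese cone (\ref{eq3}). By
Proposition \ref{prop4.1} it is $p$-trivial for $p \neq 3$, and by (\ref{eq4}) the threefold of Theorem \ref{teo5.4} is
$V_{\lambda_0}$. We shall transport 3-triviality from $\lambda_0$ to other parameters by isogenies of degree prime to 3.
Isogenies of odd degree play a similar role in \cite{V2}.

Let $W_\lambda$ be the quotient of $V_\lambda$ by the involution $\iota: (x,y) \mapsto (-x,-y)$.

\begin{lem} \label{lem6.1}
$V_\lambda$ is 3-trivial if and only if $W_\lambda$ is.
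\end{lem}

\begin{proof}
One direction is Lemma \ref{lem2.1} (a). For the other one observe that $\iota$ is the product of $w \mapsto -w$ and
$z \mapsto -z$. By Proposition \ref{prop2.2} it suffices to see that these are 3-involutions. The first has the
rational quotient $\PP(1,1,1,2)$. For the second put $y=1$, $v = z^2$ and $e = u+v$. Its field of invariants is
$\CC(x,e,v,w)$ with
$$
w^2 = 3e\,v^2 - 3e^2\,v + e^3 + x^6 + \lambda x^3 + 1,
$$
and Lemma \ref{lem2.4} (b) applies.
\end{proof}

Let $C_\lambda$ be the smooth projective curve of genus 4 with affine equation $t^3 = s^6 + \lambda s^3 + 1$. Putting
$z=1$, $s = x/y$ and $t = y^{-2}$ we find $\CC(W_\lambda) = \CC(u,w,s,t)$ with
\begin{equation} \label{eq5}
(w^2-u^3-1)\,t^3 = s^6 + \lambda s^3 + 1.
\end{equation}
This is the function field of a curve over $K = \CC(u,w)$, namely the twist of $C_\lambda$ by the automorphism
$t \mapsto \omega t$ and the extension $K(\sqrt[3]{w^2-u^3-1})$. Its six points with $t=0$ are rational over $K$.

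\begin{lem} \label{lem6.2}
Let $C_1, C_2$ be smooth projective geometrically connected curves over $K$, each with a rational point, and let $W_i$
be a threefold with function field $K(C_i)$. Suppose there are homomorphisms $\varphi: J(C_2) \ra J(C_1)$ and
$\psi: J(C_1) \ra J(C_2)$ over $K$ such that $\psi\varphi$ is multiplication by an integer $n$ prime to $p$. If $W_1$ is
$p$-trivial, so is $W_2$.
\end{lem}

\begin{proof}
As the curves have rational points, $\varphi$ and $\psi$ are induced by divisors on $C_2 \times C_1$ and
$C_1 \times C_2$. Over a dense open set $B$ of the $(u,w)$-plane the curves extend to smooth projective families
$\cC_i \ra B$, the point of $C_2$ extends to a section $o$, and the divisors extend to relative divisors on the fibre
products. The induced homomorphisms of Jacobians satisfy $\psi\varphi = n$ on every fibre. Choose
$\tilde W_i \supset \cC_i$. The closures of the two relative divisors are correspondences $\Gamma_\varphi$ and
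$\Gamma_\psi$ between $\tilde W_2$ and $\tilde W_1$. Since $\cC_1 \times_B \cC_2$ is proper over both factors, taking
closures adds no points over $\cC_1$ or $\cC_2$. So on a zero-cycle supported in a fibre they act as the divisors of
that fibre do.

Let $b$ be a closed point of $B_F$ and $\xi$ a zero-cycle of degree 0 on the fibre of $\cC_2$ over $b$. Then
$n\xi = \Gamma_{\psi *}\Gamma_{\varphi *}\,\xi$ and $\Gamma_{\varphi *}\,\xi \in A_p(W_1,F) = 0$. Hence $\xi = 0$ in
$A_p(W_2,F)$. Now every zero-cycle of degree 0 on $(\cC_2)_F$ is a sum of such cycles $\xi$ and of a cycle $o_*\eta$
with $\eta$ of degree 0 on $B_F$. The class of $o_*\eta$ vanishes too, because the closure of the graph of $o$ is a
correspondence from $\PP^2$ to $\tilde W_2$ and $\eta = 0$ in $\CH_0(\PP^2_F)$.
\end{proof}

The group $G = \ZZ/3 \times \ZZ/3$ acts on $C_\lambda$ by multiplying $s$ and $t$ by cube roots of unity.

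\begin{lem} \label{lem6.3}
The parameters $\lambda$ for which there is a $G$-equivariant isomorphism of Hodge structures
$H^1(C_{\lambda_0},\ZZ_{(3)}) \simeq H^1(C_\lambda,\ZZ_{(3)})$ are dense in $\Lambda$ in the Euclidean topology.
\end{lem}

\begin{proof}
On the universal cover $\tilde \Lambda$ we identify all the groups $H^1(C_\lambda,\ZZ)$ with
$M = H^1(C_{\lambda_0},\ZZ)$. The holomorphic forms
$$
ds/t, \qquad ds/t^2, \qquad s\,ds/t^2, \qquad s^2ds/t^2
$$
belong to the characters $(1,2)$, $(1,1)$, $(2,1)$, $(0,1)$ of $G$. So the eigenspaces of $M \otimes \CC$ for
$\chi = (1,2)$ and $\bar \chi = (2,1)$ have dimension 2, and the other non-zero ones are two pairs of conjugate lines.
The hermitian form defined by the intersection pairing has signature $(1,1)$ on the eigenspace $M_\chi$. The Hodge
structure of $C_\lambda$ is determined by the positive line $P(\lambda) \subset M_\chi$ spanned by $ds/t$, since
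$M_\chi \cap H^{0,1}$ is its orthogonal complement. This gives a holomorphic map $P$ from $\tilde \Lambda$ to the disc
$\mathbb{D}$ of positive lines.

The map $P$ is not constant. Otherwise all $C_\lambda$ would be isomorphic by Torelli's theorem. A curve of genus 4 has
only finitely many automorphisms of order 3, so the six roots of $s^6 + \lambda s^3+1$ would give only finitely many
configurations in $\PP^1$ up to projective equivalence. But the cross ratio of the roots
$\alpha, \omega\alpha, \omega^2\alpha, \alpha^{-1}$ varies with $\lambda$. Hence $P$ is open, and the preimage of a
dense subset of $\mathbb{D}$ is dense.

Let $U$ be the centralizer of $G$ in the symplectic group of $M \otimes \QQ$ and $\mathfrak{u}$ its Lie algebra. Then
$U(\RR) \simeq U(1,1) \times U(1)^2$ acts transitively on $\mathbb{D}$. For
$N \in \mathfrak{u} \cap 3\,\mathrm{End}(M \otimes \ZZ_{(3)})$ the Cayley transform $g = (1+N)(1-N)^{-1}$ lies in
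$U(\QQ)$ and is an automorphism of $M \otimes \ZZ_{(3)}$. These $N$ are dense in $\mathfrak{u} \otimes \RR$, because
$\ZZ_{(3)}$ is dense in $\RR$. Therefore these $g$ are dense in $U(\RR)$ and the points $gP(\lambda_0)$ are dense in
$\mathbb{D}$. Whenever $P(\lambda) = gP(\lambda_0)$, the map $g$ is an isomorphism as required.
\end{proof}

We can now prove

\begin{teo} \label{teo6.4}
The parameters $\lambda$ for which the double Veronese cone
$$
w^2 = u^3 + z^6 + x^6 + \lambda x^3y^3 + y^6
$$
is smooth and has a decomposition of the diagonal are dense in $\CC$ in the Euclidean topology.
\end{teo}

\begin{proof}
Let $\lambda$ be as in Lemma \ref{lem6.3}. Clearing denominators in the isomorphism and in its inverse we get
homomorphisms $J(C_\lambda) \ra J(C_{\lambda_0}) \ra J(C_\lambda)$ whose composition is multiplication by an integer
prime to 3. They commute with $t \mapsto \omega t$, so they define homomorphisms over $K$ between the Jacobians of the
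twisted curves (\ref{eq5}). By Theorem \ref{teo5.4} and Lemma \ref{lem6.1} the threefold $W_{\lambda_0}$ is 3-trivial.
Lemma \ref{lem6.2} gives the same for $W_\lambda$, and Lemma \ref{lem6.1} for $V_\lambda$. All other primes are covered
by Proposition \ref{prop4.1}.
\end{proof}

By \cite[Theorem 1.6]{V2}, if a rationally connected threefold has a decomposition of the diagonal, then it admits a
universal codimension 2 cycle and the minimal class $\theta^{g-1}/(g-1)!$ of its intermediate Jacobian is algebraic.
Hence we obtain

\begin{cor}
The threefolds of Theorems \ref{teo3.4}, \ref{teo5.4} and \ref{teo6.4} admit a universal codimension 2 cycle. On their
intermediate Jacobians, which have dimension 20 in the first case and 21 in the others, the minimal class is the class
of a 1-cycle with integer coefficients.
\end{cor}

\end{document}
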